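\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathbf{D}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\jxi}{\langle\xi\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\RE}{\operatorname{Re}}

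\begin{document}

\title[Global stability of a fully ionized plasma]{A short proof of global stability for a fully ionized plasma with long-range collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrons and ions which interact through their electromagnetic field and through grazing collisions obey the Vlasov-Maxwell-Landau system. We give a short proof of Duan's theorem on the global existence and time decay of its solutions near Maxwellians in $\R^3$ for soft potentials, the Coulomb case included. The proof separates the two degeneracies of the system. The field and the macro component are handled by one explicit Fourier inequality without velocity weights. Large velocities are handled by one weighted inequality without macro-micro decomposition, in which a weight depending on the final time produces the decay. All the bounds of the original theorem are recovered, some in a stronger form.
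\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov-Maxwell-Landau system}
Let $F_\pm(t,x,\xi)\ge0$ be the densities of ions and electrons at time $t\ge0$, position $x\in\R^3$ and velocity $\xi\in\R^3$, and let $(E,B)(t,x)$ be the electromagnetic field. In normalized units,
\begin{equation}\label{VML}
\begin{split}
&\pa_tF_\pm+\xi\cdot\na_xF_\pm\pm(E+\xi\times B)\cdot\na_\xi F_\pm=Q(F_\pm,F_++F_-),\\
&\pa_tE-\na_x\times B=-\int\xi(F_+-F_-)\,d\xi,\qquad \pa_tB+\na_x\times E=0,\\
&\na_x\cdot E=\int(F_+-F_-)\,d\xi,\qquad\na_x\cdot B=0.
\end{split}
\end{equation}
The Landau operator is
\begin{gather*}
Q(F,G)=\na_\xi\cdot\int\phi(\xi-\xi_*)\{\na F(\xi)G(\xi_*)-F(\xi)\na G(\xi_*)\}\,d\xi_*,\\
\phi(z)=C_\phi|z|^{\ga+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad C_\phi>0,\quad -3\le\ga<-2.
\end{gather*}
The Coulomb potential is the case $\ga=-3$.

\subsection{Reformulation}
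Put $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, $F_\pm=\mu+\mu^{1/2}f_\pm$, $f=[f_+,f_-]$ and $U=(f,E,B)$. Let $q_0={\rm diag}(1,-1)$ and $\zeta=\xi\mu^{1/2}[1,-1]$. Then \eqref{VML} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tf+\xi\cdot\na_xf+Lf=E\cdot\zeta+S,\\
&\pa_tE-\na_x\times B=-\lag f,\zeta\rag,\qquad\pa_tB+\na_x\times E=0,\\
&\na_x\cdot E=\lag f_+-f_-,\mu^{1/2}\rag,\qquad\na_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where the brackets are inner products in $L^2_\xi$ and
\[
S=\Ga(f,f)+Vf,\qquad Vf=q_0\big\{\tfrac12E\cdot\xi f-(E+\xi\times B)\cdot\na_\xi f\big\}.
\]
In terms of the scalar operator $\CG(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g)$, the collision terms are $\Ga_\pm(f,g)=\CG(f_\pm,g_++g_-)$ and $L=\La-K$, with
\[
\La f_\pm=-2\CG(f_\pm,\mu^{1/2}),\qquad K_\pm f=\CG(\mu^{1/2},f_++f_-).
\]

\subsection{Macro projection, weights and norms}
We write $P$ for the orthogonal projection in $L^2_\xi$ onto the span of $[1,0]\mu^{1/2}$, $[0,1]\mu^{1/2}$, $[1,1]\xi_i\mu^{1/2}$ $(1\le i\le3)$ and $[1,1]|\xi|^2\mu^{1/2}$. Set
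\[
\nu=\jxi^{\ga+2},\qquad\si=\phi*\mu,\qquad|p|_\si^2=p\cdot\si(\xi)p\quad(p\in\R^3),
\]
so that $\jxi^{-1}\le\nu\le1$. For a weight $w>0$, the dissipation norm and its dual are
\[
|f|_{\FD,w}^2=\int w^2\{|\na_\xi f|_\si^2+\nu|f|^2\}\,d\xi,\qquad
|S|_{*,w}=\sup_{|h|_{\FD,w}\le1}|\lag S,w^2h\rag|.
\]
Double bars denote the $L^2_x$ norms of these quantities, and the index $w=1$ is omitted. With $w_\be=\nu^{|\be|}w$ and $\pa^\al_\be=\pa_x^\al\pa_\xi^\be$, define
\[
W_N(w)=\sum_{|\al|+|\be|\le N}\|w_\be\pa^\al_\be f\|^2,\qquad
D_N(w)=\sum_{|\al|+|\be|\le N}\|\pa^\al_\be f\|_{\FD,w_\be}^2.
\]
For a function $g$ other than $f$ we write $W_N(w;g)$ and $D_N(w;g)$.

Fix $0<\vth\le1/4$ and $0<\la_0\le1/16$. The weights and functionals in the theorem are
\begin{gather*}
\om_\ell=\nu^{-\ell}\exp\Big\{\frac{\la_0\jxi^2}{(1+t)^\vth}\Big\},\qquad W_{N,\ell}=W_N(\om_\ell),\qquad D_{N,\ell}=D_N(\om_\ell),\\
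\CE_N=W_N(1)+\|(E,B)\|_{H^N}^2,\qquad\CE_{N,\ell,\la_0}=W_{N,\ell}+\|(E,B)\|_{H^N}^2.
\end{gather*}
Fix also integers $N_0,N_1$ and real numbers $\ell_0,\ell_1$ with
\begin{equation}\label{par}
N_0+5\le N_1\le2N_0-2,\quad\ell_1\ge N_1+\frac3{|\ga+2|},\quad\ell_0\ge\ell_1+1+\frac3{|\ga+2|}.
\end{equation}
The last two conditions say that
\begin{equation}\label{wts}
\jxi^3\om_0\le\nu^{N_1}\om_{\ell_1},\qquad\jxi^3\om_{\ell_1}\le\om_{\ell_0-1}.
\end{equation}
Unless otherwise stated, a solution of \eqref{sys} is required to satisfy, on compact time intervals,
\begin{equation}\label{class}
\sup_t\CE_{N_i,\ell_i,\la_0}+\int\{D_{N_i,\ell_i}+W_{N_i}(\jxi\om_{\ell_i})\}\,dt<\infty,\qquad i=0,1.
\end{equation}
Such solutions are classical.

\subsection{Main result}
For initial data $U_0=(f_0,E_0,B_0)$, set
\begin{gather*}
\|U_0\|_{L^1}=\|f_0\|_{L^2_\xi(L^1_x)}+\|(E_0,B_0)\|_{L^1_x},\\
Y_0^2=\CE_{N_0,\ell_0,\la_0}(0)+\CE_{N_1,\ell_1,\la_0}(0)+\|U_0\|_{L^1}^2.
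\end{gather*}

\begin{theorem}\label{thm}
Let $-3\le\ga<-2$, $0<\vth\le1/4$, $0<\la_0\le1/16$, and assume \eqref{par}. Let $U_0$ satisfy the last line of \eqref{sys} and $\mu+\mu^{1/2}f_{0,\pm}\ge0$. If $Y_0$ is small enough, then \eqref{sys} has a global solution with $U(0)=U_0$ and $F_\pm\ge0$, and for all $t\ge0$,
\begin{equation}\label{main}
\begin{aligned}
\CE_{N_1}+\CE_{N_1-1,\ell_1,\la_0}+\CE_{N_0,\ell_0,\la_0}&\lesssim Y_0^2,\\
\CE_{N_1,\ell_1,\la_0}&\lesssim(1+t)^{1/2}Y_0^2,\\
\CE_{N_1-2,\ell_1-1,\la_0}+\CE_{N_0,\ell_0-1,\la_0}&\lesssim(1+t)^{-3/2}Y_0^2,\\
\|\na_xU\|_{H^{N_1-4}}^2&\lesssim(1+t)^{-5/2}Y_0^2.
\end{aligned}
\end{equation}
It is the only classical solution with these data for which $\CE_{N_0,\ell_0,\la_0}$ is locally bounded in time.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of Duan \cite{Duan}. There $N_1=\frac32N_0$ and $\ell_1=\frac12\ell_0$, with $N_0$ and $\ell_0-3N_0$ large, and \eqref{par} holds as soon as $N_0\ge10$ and $\ell_0-3N_0\ge6/|\ga+2|$. The norm of the data in \cite{Duan} dominates $Y_0$, since its $L^2_\xi(L^1_x)$ part carries an extra weight. The conclusion in \cite{Duan} is $X(t)\lesssim Y_0^2$, where $X(t)$ is equivalent to the supremum over $0\le s\le t$ of
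\begin{multline*}
\CE_{N_1}+\CE_{N_1-1,\ell_1,\la_0}+\CE_{N_0,\ell_0,\la_0}+(1+s)^{-\frac{1+\eps_0}2}\CE_{N_1,\ell_1,\la_0}\\
+(1+s)^{\frac32}\{\CE_{N_1-2}+\CE_{N_1-3,\ell_1-1,\la_0}+\CE_{N_0,\ell_0-1,\la_0}\}\\
+(1+s)^{2(1+\vth)}\|\na_x(E,B)\|_{H^{N_0-1}}^2,
\end{multline*}
with $\eps_0>0$ small. Each term is bounded by \eqref{main}, even for $\eps_0=0$.
\end{remark}

We recall the work closest to ours. The energy method for the Landau equation near Maxwellians is due to Guo \cite{Guo-L}, and Strain-Guo \cite{SG} extended it to exponential weights. Guo also treated the Vlasov-Maxwell-Boltzmann system for hard spheres \cite{Guo-VMB} and the Vlasov-Poisson-Landau system \cite{Guo-VPL}. Duan-Strain \cite{DS} obtained the decay of the former in $\R^3$ and exhibited its regularity loss. The proof in \cite{Duan} combines these tools with the time-dependent Gaussian weight of Duan-Yang-Zhao \cite{DYZ} and the weighted linear decay theory of Strain \cite{St}.

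Later constructions for \eqref{VML} have other hypotheses and conclusions. Lei-Zhao \cite{LZ} need less regularity. They replace the linear decay theory by estimates in $\dot H^{-s}$, $s<3/2$, coupled with a family of weighted macro-micro Lyapunov inequalities. Wang \cite{Wang} uses a cancellation between the species to obtain faster decay of $E$. Cao-Deng-Li \cite{CDL} treat polynomial tails on the torus by semigroup methods.

\subsection{Idea of the proof}
The dissipation in \eqref{sys} degenerates in frequency, at zero and at infinity, and also at large velocity. In \cite{Duan} the two effects are estimated together, through a weighted semigroup bound, Duhamel's formula, and several chains of time-weighted inequalities. We estimate them separately. The bootstrap involves one norm $Z(t)$ with no growing velocity weight, see \eqref{Z}, and has two halves.

\emph{From $Z$ to the weighted norms.} We apply the weighted energy estimate to $f$ itself. To obtain decay at time $t$, we multiply the weight at times $s\le t$ by
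\[
m(s,\xi)=\frac1{\nu(\xi)^{-1}+\eta(t-s)}.
\]
Since $\pa_sm\le\eta\nu m$, collisions absorb the new term when $\eta$ is small. The linear errors are localized in velocity, so they acquire the factor $m(s,0)^2\sim(1+t-s)^{-2}$. The result is a convolution inequality, which transfers decay at the cost of one power of $\nu$. This replaces the time-weighted chains and the equation for $\{I-P\}f$. The growth $(1+t)^{1/2}$ at top order comes from the Cauchy-Schwarz inequality in time.

\emph{From the weighted norms to $Z$.} Here the whole nonlinearity is a source, measured in the dual norm. One unweighted Fourier inequality gives the energy bound and both decay rates, with no semigroup. The macro dissipation comes from the identity $[k\cdot\na_\xi,\xi\cdot k]=|k|^2$ rather than from a system of moment equations.

Several ingredients are borrowed. The factor $\nu^{|\be|}$ is from \cite{Guo-L}, the Gaussian weight from \cite{DYZ}, and the use of two levels $(N_i,\ell_i)$ for the Lorentz force from \cite{Duan}. Inequality \eqref{lyap} with $S=0$ is stated in \cite{Duan}, and our two field correctors follow \cite{DS}. The remaining corrector is a compensating function in the sense of Kawashima \cite{Ka}. It is the mixed term of Mouhot-Neumann \cite{MN} and Villani \cite{Vi} cut down to finitely many Hermite modes; compare \cite{AAC}. We derive decay by Schonbek's Fourier splitting \cite{Sch}, with its analogues at high frequency \cite{DS} and large velocity \cite{SG}. The factor $m$ is an energy-method substitute for the bound $e^{-\nu t}\le(1+\nu t)^{-1}$, familiar from semigroup treatments of soft potentials; see \cite{UA} and, for the Landau equation, \cite{CM}.

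Section \ref{sec2} contains the collision and weighted estimates, Section \ref{sec3} the Fourier inequality, and Section \ref{sec4} the bootstrap and the local theory. Beyond textbook analysis, we quote only Lemma \ref{lem.guo} and the solvability of linear degenerate parabolic equations with smooth bounded coefficients.

\subsection{Notations}
We write $\jxi=(1+|\xi|^2)^{1/2}$. The norm of $L^2_\xi$ is $|\cdot|_2$, and $|U|_2^2=|f|_2^2+|E|^2+|B|^2$. We also use $|f|_\mu=|\mu^{1/8}f|_2$. The norm of $L^2_x$ or $L^2_{x,\xi}$ is $\|\cdot\|$, and $\lag\cdot,\cdot\rag$ is the inner product of $L^2_\xi$ or $L^2_{x,\xi}$. The norm of $H^n$ involves $x$-derivatives only. Constants $C,\ka>0$, and those implied by $\lesssim$ and $\sim$, depend only on the fixed parameters. By the Sobolev inequality we mean $\|g\|_{L^\infty_x}\lesssim\|\na_xg\|_{H^1}$, for $g\in H^2(\R^3)$ with values in a Hilbert space.

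\section{Preliminary}\label{sec2}

\subsection{Estimates on the collision operators}

\begin{lemma}[{\cite[Lemma 3, Corollary 1, Lemmas 4 and 5]{Guo-L}}]\label{lem.guo}
One has
\begin{equation}\label{sig}
|p|_\si^2\sim\jxi^\ga(|p|^2+|\xi\times p|^2).
\end{equation}
The one-species operator $L_1g=-\CG(g,\mu^{1/2})-\CG(\mu^{1/2},g)$ is symmetric, and its null space is spanned by $\mu^{1/2}$, $\xi_i\mu^{1/2}$, $|\xi|^2\mu^{1/2}$. If $P_1$ is the orthogonal projection onto this space, then $\lag L_1g,g\rag\ge\ka|\{I-P_1\}g|_\FD^2$.
\end{lemma}

From the definitions and \eqref{sig},
\begin{equation}\label{elem}
|S|_{*,w}\le|\jxi^{1/2}wS|_2,\qquad|\jxi^{3/2}h|_2+|\jxi^{3/2}\na_\xi h|_2\lesssim|h|_{\FD,\jxi^3}.
\end{equation}
Call a smooth positive radial weight $w(\xi)$ \emph{admissible} if
\[
-C_0\jxi^{-1}\le\pa_{|\xi|}\log w\le\tfrac18|\xi|+C_0\jxi^{-1}.
\]
Constants below depend on $w$ only through $C_0$. The weights $1$ and $\om_\ell$ are admissible uniformly in $t$, and $w_\be$ is admissible if $w$ is. Integration in $|\xi|$ gives
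\begin{equation}\label{wsize}
\jxi^{-C_0}\lesssim w(\xi)/w(0)\lesssim\jxi^{C_0}\mu^{-1/8}.
\end{equation}
In particular,
\begin{equation}\label{loc}
w(0)\{|g|_\mu+|\na_\xi g|_\mu\}\lesssim|g|_{\FD,w}.
\end{equation}
The next lemma is a variant of estimates in \cite{Guo-L,SG}. We prove it because we need all admissible weights.

\begin{lemma}\label{lem.col}
For admissible $w$ and every $\be$,
\begin{align}
|\pa_\be\CG(f,g)|_{*,w}&\lesssim\sum_{\be_1+\be_2\le\be}\big\{|\pa_{\be_1}g|_\mu|\pa_{\be_2}f|_{\FD,w}+|\na_\xi\pa_{\be_1}g|_\mu|\nu^{1/2}w\pa_{\be_2}f|_2\big\},\label{G}\\
|\pa_\be Kg|_{*,w}&\lesssim w(0)\sum_{\be'\le\be}|\pa_{\be'}g|_\mu,\label{K}\\
\lag\pa_\be Lf,w^2\pa_\be f\rag&\ge\ka|\pa_\be f|_{\FD,w}^2-C\sum_{\be'<\be}|\pa_{\be'}f|_{\FD,w}^2-Cw(0)^2|f|_\mu^2.\label{Lw}
\end{align}
The last inequality also holds for $\La$. Moreover $LP=0$ and
\begin{equation}\label{coer}
|Lf|_*\lesssim|f|_\FD,\qquad\lag Lf,f\rag\ge\ka|\{I-P\}f|_\FD^2.
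\end{equation}
\end{lemma}

\begin{proof}
Let $A=\na_\xi+\xi/2$ and $A^*=-\na_\xi+\xi/2$. Since $\na_\xi(\mu^{1/2}f)=\mu^{1/2}(Af-\xi f)$ and $\phi(z)z=0$,
\begin{equation}\label{form}
\CG(f,g)=-A^*\cdot\big\{(\phi*(\mu^{1/2}g))Af-(\phi*(\mu^{1/2}Ag))f\big\}.
\end{equation}
In particular $\La=2A^*\cdot\si A$.

\smallskip
\noindent{\bf Step 1.} Let $z=\xi-\xi_*$. We have $p\cdot\phi(z)q=C_\phi|z|^\ga(z\times p)\cdot(z\times q)$. For $|z|\ge1$, use $|z|^\ga\lesssim\jxi^\ga\lag\xi_*\rag^3$ and $|z\times p|\le|\xi\times p|+|\xi_*||p|$. For $|z|\le1$, use $|\phi(z)|\lesssim|z|^{-1}$ and $\jxi\sim\lag\xi_*\rag$. By \eqref{sig}, in both cases
\begin{equation}\label{ker}
|p\cdot\phi(z)q|\lesssim(1+|z|^{-1})\lag\xi_*\rag^5|p|_\si|q|_\si,
\end{equation}
with $\si$ evaluated at $\xi$. By \eqref{form}, $\pa_\be\CG(f,g)$ is a linear combination of terms
\[
A_1^*\cdot\{(\phi*(\psi\pa_{\be_1}g))A_2\pa_{\be_2}f\},\qquad A_1^*\cdot\{(\phi*(\psi A_2\pa_{\be_1}g))\pa_{\be_2}f\}.
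\]
Here $\be_1+\be_2\le\be$, $\psi$ is a derivative of $\mu^{1/2}$, and each $A_i$ is either $A$ or multiplication by a constant vector. By \eqref{sig}, $|p|_\si\lesssim\nu^{1/2}|p|$ and $|\xi|_\si+|\na\log w|_\si\lesssim\nu^{1/2}$. Hence
\[
|A_ih|_\si+w^{-2}|A_i(w^2h)|_\si\lesssim|\na_\xi h|_\si+\nu^{1/2}|h|.
\]
Pair each term with $w^2h$ and apply \eqref{ker}. Since $|z|^{-1}$ is locally square integrable, the Cauchy-Schwarz inequality in $\xi_*$ and then in $\xi$ gives \eqref{G}.

\smallskip
\noindent{\bf Step 2.} As $A\mu^{1/2}=0$, we have $\CG(\mu^{1/2},g)=A^*\cdot(\mu^{1/2}b)$ with
\[
b=(\na\cdot\phi)*(\mu^{1/2}g)+\phi*(\xi\mu^{1/2}g).
\]
Both kernels lie in $L^1+L^\infty$. So the norm of $\pa_{\be_1}b$ in $L^2+L^\infty$ is at most $C\sum_{\be'\le\be_1}|\pa_{\be'}g|_\mu$. Pairing as in Step 1 bounds $|\pa_\be\CG(\mu^{1/2},g)|_{*,w}$ by a sum of terms $C|\jxi^{3/2}w\psi\pa_{\be_1}b|_2$ with $\be_1\le\be$. Now \eqref{K} follows from \eqref{wsize}.

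\smallskip
\noindent{\bf Step 3.} Let $v=wh$ and $\theta=\na\log w$, so that $|v|_\FD\sim|h|_{\FD,w}$. Then
\begin{align*}
\tfrac12\lag\La h,w^2h\rag&=\int(Av-\theta v)\cdot\si(Av+\theta v)\,d\xi\\
&=\int|\na_\xi v|_\si^2+\big\{\tfrac14|\xi|_\si^2-|\theta|_\si^2-\tfrac12\na\cdot(\si\xi)\big\}v^2\,d\xi.
\end{align*}
For large $|\xi|$ we have $|\theta|_\si\le\frac14|\xi|_\si$ and $|\xi|_\si^2\sim\nu$. Also $\si\xi=\phi*(\xi\mu)$, so $\na\cdot(\si\xi)=O(\jxi^{\ga+1})=o(\nu)$. Therefore
\begin{equation}\label{gar}
\lag\La h,w^2h\rag\ge\ka|h|_{\FD,w}^2-Cw(0)^2|h|_\mu^2.
\end{equation}
The commutator $\pa_\be\La f-\La\pa_\be f$ consists of terms of the first type in Step 1, with $g=\mu^{1/2}$ and $\be_2<\be$. Thus \eqref{gar}, \eqref{loc} and Young's inequality give \eqref{Lw} for $\La$. By \eqref{K} and \eqref{loc}, it holds for $L$ too.

\smallskip
\noindent{\bf Step 4.} The first bound in \eqref{coer} follows from \eqref{G}. The operator $L$ acts as $2L_1$ on $f_++f_-$ and as $\La$ on $f_+-f_-$. Hence $LP=0$, and by Lemma \ref{lem.guo} it remains to show that $\lag\La h,h\rag\gtrsim|h|_\FD^2$ for $h\perp\mu^{1/2}$. Otherwise there are $h_n\perp\mu^{1/2}$ with $|h_n|_\FD=1$ and $\lag\La h_n,h_n\rag\to0$. Any weak limit $h$ satisfies $Ah=0$ and $h\perp\mu^{1/2}$, so $h=0$. Rellich's theorem gives $|h_n|_\mu\to0$, which contradicts \eqref{gar}.
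\end{proof}

\subsection{Weighted estimates}
In this subsection $N_0\le N\le N_1$, $|\al|+|\be|\le N$, $h=\pa^\al_\be f$, and $w=w(t,\xi)$ is admissible uniformly in $t$. Set
\begin{gather*}
\Phi=\max_{|\al'|\le N_0}\|\pa^{\al'}(E,B)\|_{L^\infty},\\
G_N=\|E\|_{H^{N-1}}^2+\|\mu^{1/8}f\|_{H^N}^2+\|E\|_{H^N}\|\mu^{1/8}f\|_{H^N}.
\end{gather*}
The energy identities used below are justified for the class \eqref{class} in Section \ref{sec.loc}.

\begin{lemma}\label{lem.en}
If $f$ satisfies the first equation of \eqref{sys}, with any source $S$, then
\begin{multline}\label{en}
\frac12\frac d{dt}\|w_\be h\|^2-\Big\lag\frac{\pa_tw}wh,w_\be^2h\Big\rag+\ka\|h\|_{\FD,w_\be}^2\\
\le C\sum_{\substack{|\al'|+|\be'|\le N\\|\be'|<|\be|}}\|\pa^{\al'}_{\be'}f\|_{\FD,w_{\be'}}^2+Cw(t,0)^2G_N+\lag\pa^\al_\be S,w_\be^2h\rag.
\end{multline}
For $\be\ne0$ the last term of $G_N$ can be omitted. The same holds if $L$ is replaced by $\La$.
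\end{lemma}

\begin{proof}
Apply $\pa^\al_\be$, pair with $w_\be^2h$, and use \eqref{Lw}. Since $w_\be^2=\nu w_{\be-e_i}w_\be$, the transport commutators satisfy
\[
|\lag\pa^{\al+e_i}_{\be-e_i}f,w_\be^2h\rag|\le\|\pa^{\al+e_i}_{\be-e_i}f\|_{\FD,w_{\be-e_i}}\|h\|_{\FD,w_\be}.
\]
By \eqref{wsize}, the term $E\cdot\zeta$ contributes at most $Cw(t,0)^2\|\pa^\al E\|\,\|\mu^{1/8}h\|$. For $\be=0$ this is covered by the last term of $G_N$. For $\be\ne0$ we have $|\al|\le N-1$, and we use \eqref{loc}. Young's inequality completes the proof.
\end{proof}

If \eqref{en} is multiplied by $\eps^{|\be|}$ with $\eps$ small and summed over $\al,\be$, the first term on the right is absorbed on the left. We refer to this as \emph{summing} \eqref{en}.

\begin{lemma}\label{lem.nl}
The nonlinear terms satisfy
\begin{align}
\|\pa^\al_\be\Ga(f,g)\|_{*,w_\be}^2&\lesssim W_N(1;g)D_N(w)+D_N(1;g)W_N(w),\label{nG}\\
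|\lag\pa^\al_\be Vf,w_\be^2h\rag|&\lesssim\Phi\,W_N(\jxi w)\notag\\
&\quad+\mathbf 1_{N>N_0}\|(E,B)\|_{H^N}\{W_{N_0}(\jxi^3w)D_N(w)\}^{1/2},\label{nV}\\
\|\pa^\al_\be Vf\|_{*,\nu^{|\be|}}^2&\lesssim\Phi^2D_{N_1,\ell_1}+\|(E,B)\|_{H^{N_1}}^2W_{N_0,\ell_0-1}.\label{nV*}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{nG}, use Leibniz' rule in $x$, \eqref{G}, \eqref{loc} and $w_\be\le w_{\be_2}$. In each product, one of $\pa^{\al_1}_{\be_1}g$ and $\pa^{\al_2}_{\be_2}f$ has order at most $N/2\le N-2$. Apply the Sobolev inequality to that factor.

Next, $\pa^\al_\be Vf$ is the sum of the leading term $-q_0(E+\xi\times B)\cdot\na_\xi h$ and of remainders bounded pointwise by
\[
C\jxi\,|\pa^{\al_1}(E,B)|\,|\pa^{\al-\al_1}_{\be'}f|,\qquad|\be'|\le|\be|+1,\quad|\al-\al_1|+|\be'|\le N.
\]
Note that $w_\be\le\jxi w_{\be'}$. After an integration by parts in $\xi$, the leading term contributes at most $C\Phi W_N(\jxi w)$ to \eqref{nV}. The remainders with $|\al_1|\le N_0$ obey the same bound. If $|\al_1|>N_0$, then $N>N_0$ and $|\al-\al_1|+|\be'|\le N_1-N_0\le N_0-2$. By \eqref{elem} and the Sobolev inequality for the factor containing $f$, the $\|\cdot\|_{*,w_\be}$ norm of such a remainder is at most $C\|(E,B)\|_{H^N}W_{N_0}(\jxi^3w)^{1/2}$. This proves \eqref{nV}.

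For \eqref{nV*}, use the last bound with $w=1$ when $|\al_1|>N_0$. By \eqref{elem}, all other terms, including the leading one, have dual norm at most
\[
C\Phi\sum_{|\al'|+|\be'|\le N}\|\pa^{\al'}_{\be'}f\|_{\FD,\jxi^3}.
\]
Now apply \eqref{wts}.
\end{proof}

\section{Linearized analysis}\label{sec3}

In this section $U$ is a solution of \eqref{sys} on $[0,T]$, and the form of $S$ plays no role. Put
\[
\Sigma_n(t)=\sum_{|\al|\le n}\|\pa^\al S\|_*^2,\qquad\varsigma(t)=\int|S|_*\,dx.
\]

\begin{theorem}\label{thm.lin}
For $0\le t\le T$,
\begin{multline}\label{lin1}
\|U(t)\|_{H^{N_1}}^2+\int_0^t\Big\{\sum_{|\al|\le N_1}\|\pa^\al\{I-P\}f\|_\FD^2+\|(\na_xPf,E)\|_{H^{N_1-1}}^2\Big\}ds\\
\lesssim\|U_0\|_{H^{N_1}}^2+\int_0^t(\Sigma_{N_1}+\varsigma^2)\,ds.
\end{multline}
Moreover, for $j\in\{0,1\}$ and $n=N_1-2-j$,
\begin{multline}\label{lin2}
(1+t)^{\frac32+j}\|\na_x^jU(t)\|_{H^{n-j}}^2\lesssim\|U_0\|_{L^1}^2+\int_0^t(1+s)^{\frac32+j}\Sigma_n\,ds\\
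+\sup_{s\le t}\big\{\|U\|_{H^{N_1}}^2+\|\jxi^{3/2}f\|_{H^n}^2+(1+s)^3\varsigma^2\big\}.
\end{multline}
\end{theorem}

\begin{proof}
Take the Fourier transform in $x$, with dual variable $k\ne0$. Write
\[
p=P\hat f,\quad g=\hat f-p,\quad d=|g|_\FD,\quad J=\lag\hat f,\zeta\rag,\quad\varrho=ik\cdot\hat E.
\]
Since $P\zeta=0$, we have $|J|\lesssim d$. Gauss' law gives $p_+-p_-=\varrho\mu^{1/2}$. The equations become
\begin{gather*}
\pa_t\hat f=-i\xi\cdot k\,p+\hat E\cdot\zeta+r,\qquad r=-i\xi\cdot k\,g-Lg+\hat S,\\
\pa_t\hat E=ik\times\hat B-J,\qquad\pa_t\hat B=-ik\times\hat E,\qquad k\cdot\hat B=0.
\end{gather*}
By \eqref{coer}, the energy identity gives
\begin{equation}\label{basic}
\pa_t|\hat U|_2^2+\ka d^2\le C|\hat S|_*(d+|p|_2).
\end{equation}

\smallskip
\noindent{\bf Step 1.} We recover the dissipation of
\[
y=(y_1,y_2,y_3)=\Big(\frac{|k||p|_2}{\jk},\ \frac{|\hat E|}{\jk},\ \frac{|k||\hat B|}{\jk^2}\Big).
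\]
Let $\Pi$ be the orthogonal projection, in each component, onto the polynomials of degree at most three times $\mu^{1/2}$. Then $|\Pi g|_2\lesssim d$ and $|\Pi r|_2\lesssim\jk(d+|\hat S|_*)$. The operator $\CT=-i\Pi(k\cdot\na_\xi)\Pi$ is self-adjoint, has norm $O(|k|)$, and satisfies $\CT p=-ik\cdot\na_\xi p$. Hence
\begin{align*}
2\RE\lag-i\xi\cdot k\,p,\CT p\rag&=\int(\xi\cdot k)\,k\cdot\na_\xi|p|^2\,d\xi=-|k|^2|p|_2^2,\\
2\RE\lag\hat E\cdot\zeta,\CT p\rag&=-\RE(ik\cdot\hat E\,\bar\varrho)=-|\varrho|^2.
\end{align*}
Pairing the equation for $\hat f$ with $\zeta$ also gives $\pa_tJ=2\hat E-ik\varrho+\lag r,\zeta\rag$. Define
\[
I_1=\frac{\lag\hat f,\CT\hat f\rag}{\jk^2},\qquad I_2=-\frac{\RE(J\cdot\overline{\hat E})}{\jk^2},\qquad I_3=-\frac{\RE(\hat E\cdot\overline{ik\times\hat B})}{\jk^4}.
\]
The term $-|\varrho|^2/\jk^2$ appears in both $\pa_tI_1$ and $\pa_tI_2$, and we discard it. Every term containing $g$, $r$ or $J$ is bounded by a multiple of $\Xi=(d+|\hat S|_*)(d+|y|)$. Using $|k\times\hat B|=|k||\hat B|$ for $I_3$, we obtain
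\[
\pa_tI_1\le-y_1^2+C\Xi,\qquad\pa_tI_2\le-2y_2^2+C\Xi,\qquad\pa_tI_3\le-y_3^2+y_2^2+C\Xi.
\]
Let $M=|\hat U|_2^2+\ka_0(I_1+I_2+I_3)$. For $\ka_0$ small, $\frac12|\hat U|_2^2\le M\le2|\hat U|_2^2$, and \eqref{basic} and Young's inequality yield
\begin{equation}\label{lyap}
\pa_tM+\ka(d^2+|y|^2)\le C(1+|k|^{-2})|\hat S|_*^2.
\end{equation}
Multiply by $\jk^{2N_1}$ and integrate in $k$ and $t$. Since $|\hat S|_*\lesssim\varsigma$ and $|k|^{-2}$ is integrable on $|k|\le1$, we obtain \eqref{lin1}.

\smallskip
\noindent{\bf Step 2.} By \eqref{basic}, $\pa_t|\hat U|_2^2\lesssim\varsigma^2+\varsigma|\hat U|_2$. Thus, for $s\le t$,
\begin{equation}\label{unif}
\sup_k|\hat U(s,k)|_2^2\lesssim\|U_0\|_{L^1}^2+\int_0^t\varsigma^2+\Big(\int_0^t\varsigma\Big)^2\lesssim\|U_0\|_{L^1}^2+\sup_{s'\le t}(1+s')^3\varsigma^2.
\end{equation}
Let $\tau=1+t$, $\rho=|k|^2/\jk^4$ and $R=\ka\tau/6$, with $\ka$ from \eqref{lyap}. We have $|y|^2\ge\rho(|p|_2^2+|\hat E|^2+|\hat B|^2)$ and $1\le R\nu+(\jxi/R)^3$. Therefore
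\[
|\hat U|_2^2\le R(d^2+|y|^2)+\mathbf 1_{R\rho\le1}|\hat U|_2^2+CR^{-3}|\jxi^{3/2}\hat f|_2^2.
\]
Together with \eqref{lyap}, this gives
\[
\pa_t(\tau^3M)\lesssim\tau^2\mathbf 1_{R\rho\le1}|\hat U|_2^2+\tau^{-1}|\jxi^{3/2}\hat f|_2^2+\tau^3(1+|k|^{-2})|\hat S|_*^2.
\]
Integrate against $\varpi(k)=|k|^{2j}\jk^{2(n-j)}$. If $R\rho\le1$, then either $|k|^2\lesssim\tau^{-1}$ or $|k|^2\gtrsim\tau$. The integral of $\varpi$ over the first region is $O(\tau^{-3/2-j})$. On the second, $\varpi\lesssim\tau^{-2-j}\jk^{2N_1}$. Hence
\begin{multline*}
\frac d{dt}\Big(\tau^3\int\varpi M\,dk\Big)\lesssim\tau^{\frac12-j}\Big\{\sup_k|\hat U|_2^2+\|U\|_{H^{N_1}}^2+\|\jxi^{3/2}f\|_{H^n}^2\Big\}\\
+\tau^3\Sigma_n+\mathbf 1_{j=0}\,\tau^3\varsigma^2.
\end{multline*}
Integrate in time, divide by $\tau^{3/2-j}$, and use \eqref{unif}. This proves \eqref{lin2}.
\end{proof}

\section{Global a priori estimates}\label{sec4}

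Let $U$ be a solution on $[0,T]$. Put $\CD=D_{N_1}(1)+\|E\|_{H^{N_1-1}}^2$ and
\begin{multline}\label{Z}
Z(t)=\sup_{s\le t}\big\{\CE_{N_1}+(1+s)^{\frac32}\|U\|_{H^{N_1-2}}^2+(1+s)^{\frac52}\|\na_xU\|_{H^{N_1-4}}^2\big\}\\
+\int_0^t\CD\,ds.
\end{multline}
In the next two subsections we assume $Z(T)\le\de^2$ with $\de$ small, and write $Z_*=Y_0^2+Z(T)$. Since $N_0+1\le N_1-4$ and $\vth\le1/4$, the Sobolev inequality gives
\begin{equation}\label{Phi}
\Phi(t)\lesssim Z(T)^{1/2}(1+t)^{-5/4}\le\de(1+t)^{-1-\vth}.
\end{equation}

\subsection{Bound and decay of the weighted functionals}

\begin{lemma}\label{lem.tr}
Let $(N,\ell)=(N_0,\ell_0)$, or let $N_0<N\le N_1$ and $\ell=\ell_1$. Put $\widetilde G_N=G_N+\mathbf 1_{N>N_0}W_{N_0,\ell_0-1}$. Then for $0\le t\le T$,
\begin{gather}
W_{N,\ell}(t)+\int_0^tD_{N,\ell}\,ds\lesssim Y_0^2+\int_0^t\widetilde G_N\,ds,\label{tr1}\\
W_{N,\ell-1}(t)\lesssim\frac{Y_0^2}{(1+t)^2}+\int_0^t\frac{\widetilde G_N(s)}{(1+t-s)^2}\,ds.\label{tr2}
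\end{gather}
\end{lemma}

\begin{proof}
Fix $t$ and $0<\eta\le1$. For $0\le s\le t$ let $w(s,\xi)=m(s,\xi)\om_\ell(s,\xi)$, where
\[
m=1\qquad\text{or}\qquad m=\{\nu^{-1}+\eta(t-s)\}^{-1}.
\]
In both cases $|\na_\xi\log m|\le\jxi^{-1}$, so $w$ is admissible uniformly in $s,t,\eta$. Also $m\le m(s,0)\sim w(s,0)$ and
\[
-\frac{\pa_sw}w\ge\frac{\vth\la_0\jxi^2}{(1+s)^{1+\vth}}-\eta\nu.
\]
When $\ell=\ell_1$, \eqref{wts} gives $W_{N_0}(\jxi^3w)\le m(s,0)^2W_{N_0,\ell_0-1}$. Sum \eqref{en} and use \eqref{nG}, \eqref{nV} and Young's inequality. For $\widetilde W=\sum\eps^{|\be|}\|w_\be\pa^\al_\be f\|^2\sim W_N(w)$ we get
\begin{multline*}
\frac d{ds}\widetilde W+\ka D_N(w)+\frac{\ka\,W_N(\jxi w)}{(1+s)^{1+\vth}}\\
\le C(\eta+\de^2)D_N(w)+C\Phi\,W_N(\jxi w)+C\CD\,\widetilde W+Cm(s,0)^2\widetilde G_N,
\end{multline*}
with $\ka,C$ independent of $\eta,\de,t$. Fix $\eta$ small. By \eqref{Phi}, the first two terms on the right are absorbed when $\de$ is small. Since $\int_0^T\CD\le\de^2$, Gronwall's inequality gives
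\[
\widetilde W(t)+\int_0^tD_N(w)\,ds\lesssim m(0,0)^2Y_0^2+\int_0^tm(s,0)^2\widetilde G_N\,ds.
\]
The first choice of $m$ yields \eqref{tr1}. For the second, $w(t)=\om_{\ell-1}(t)$ and $m(s,0)\lesssim(1+t-s)^{-1}$, which yields \eqref{tr2}.
\end{proof}

\begin{lemma}\label{lem.w}
For $0\le t\le T$,
\begin{align}
W_{N_0,\ell_0}+W_{N_1-1,\ell_1}+\int_0^tD_{N_1-1,\ell_1}\,ds&\lesssim Z_*,\label{w1}\\
W_{N_0,\ell_0-1}+W_{N_1-2,\ell_1-1}&\lesssim(1+t)^{-3/2}Z_*,\label{w2}\\
W_{N_1,\ell_1}+\int_0^tD_{N_1,\ell_1}\,ds&\lesssim(1+t)^{1/2}Z_*.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
By the definitions of $G_N$ and $Z$,
\[
G_{N_0}+G_{N_1-2}\lesssim(1+t)^{-3/2}Z_*,\qquad G_{N_1-1}\lesssim\CD,\qquad G_{N_1}\lesssim\CD+(Z_*\CD)^{1/2}.
\]
Convolution with $(1+t)^{-2}$ preserves the rate $(1+t)^{-3/2}$. So Lemma \ref{lem.tr} with $N=N_0$ gives the two bounds of order $N_0$. In particular $\widetilde G_N\lesssim G_N+(1+t)^{-3/2}Z_*$. Now use \eqref{tr2} with $N=N_1-2$, and \eqref{tr1} with $N=N_1-1$ and $N=N_1$. In the last case, note that $\int_0^t\CD^{1/2}ds\le(tZ_*)^{1/2}$.
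\end{proof}

\subsection{Bound of $Z(t)$}

\begin{lemma}\label{lem.Z}
One has $Z_*\lesssim Y_0^2+Z_*^2$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We bound the source. Let $\Sigma=\sum_{|\al|+|\be|\le N_1}\|\pa^\al_\be S\|_{*,\nu^{|\be|}}^2$, so that $\Sigma_{N_1}\le\Sigma$. By \eqref{nG} with $w=1$, \eqref{nV*} and \eqref{Phi},
\[
\Sigma\lesssim Z_*\{\CD+(1+t)^{-5/2}D_{N_1,\ell_1}+W_{N_0,\ell_0-1}\}.
\]
Integrate in time, using \eqref{w2} for the last term, and \eqref{w3} with an integration by parts for the middle one. This gives
\begin{equation}\label{s1}
\int_0^T\Sigma\,dt\lesssim Z_*^2.
\end{equation}
Next, \eqref{G} and \eqref{elem} give, at each $x$,
\[
|\pa^\al S|_*\lesssim\sum_{\al_1+\al_2=\al}|\pa^{\al_1}U|_2\,|\pa^{\al_2}f|_{\FD,\jxi^3}.
\]
For $\al=0$, by \eqref{wts} and \eqref{w2},
\begin{equation}\label{s2}
\varsigma\lesssim\|U\|\,W_{N_0,\ell_0-1}^{1/2}\lesssim(1+t)^{-3/2}Z_*.
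\end{equation}
Let $j\in\{0,1\}$ and $|\al|\le n=N_1-2-j$. Apply the Sobolev inequality to the first factor if $|\al_1|\le n-2$, and to the second factor otherwise. This gives $\Sigma_n\lesssim\|\na_xU\|_{H^{n-1}}^2D_{N_1-1,\ell_1}$. By \eqref{Z} and \eqref{w1},
\begin{equation}\label{s3}
\int_0^T(1+t)^{\frac32+j}\Sigma_n\,dt\lesssim Z_*^2.
\end{equation}

\smallskip
\noindent{\bf Step 2.} Put $\Theta=Y_0^2+Z_*^2$ and $\Theta'=\Theta+(\Theta Z_*)^{1/2}$. By \eqref{s1} and \eqref{s2}, the left side of \eqref{lin1} is $O(\Theta)$. Together with \eqref{w1}, this shows that
\[
\|\jxi^{3/2}f\|_{H^n}^2\le\|f\|_{H^n}\|\jxi^3f\|_{H^n}\lesssim(\Theta Z_*)^{1/2}.
\]
By \eqref{lin2}, \eqref{s2} and \eqref{s3}, the two time-weighted terms in \eqref{Z} are then $O(\Theta')$. In particular $\int_0^T\|Pf\|^2dt\lesssim\Theta'$. Adding this to \eqref{lin1}, we have
\begin{equation}\label{xonly}
\sup_{t\le T}\|U\|_{H^{N_1}}^2+\int_0^T\Big\{\sum_{|\al|\le N_1}\|\pa^\al f\|_\FD^2+\|E\|_{H^{N_1-1}}^2\Big\}dt\lesssim\Theta'.
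\end{equation}

The velocity derivatives in $\CE_{N_1}$ and $\CD$ remain. Sum \eqref{en} over $\be\ne0$ only, with $w=1$ and $N=N_1$. After Young's inequality, the right side is bounded by a multiple of $\Sigma$ plus the integrand in \eqref{xonly}. So these terms are $O(\Theta')$ as well. Altogether $Z_*\lesssim\Theta+(\Theta Z_*)^{1/2}$, and hence $Z_*\lesssim\Theta$.
\end{proof}

\subsection{Local solutions}\label{sec.loc}
The a priori estimates are now complete. This subsection supplies the routine local theory, which \cite{Duan} leaves implicit. Let $\chi_n(\xi)=\chi(2^{-n}\xi)$, where $\chi\in C_c^\infty$ is radial, $0\le\chi\le1$, and $\chi=1$ near the origin.

We first justify the energy identities in the class \eqref{class}. Let $\mathbb V$ be the space with norm $\|v\|_\FD+\|\jxi v\|$. For the weights and orders used above, $v=w_\be\pa^\al_\be f$ belongs to $L^2_t\mathbb V$, and the term-by-term bounds of Section \ref{sec2} show that
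\[
\{\pa_t+\xi\cdot\na_x+q_0(E+\xi\times B)\cdot\na_\xi\}v\in L^2_t\mathbb V'.
\]
Thus $\chi_nv\in L^2_{t,x}H^1_\xi$ and $(\pa_t+\xi\cdot\na_x)(\chi_nv)\in L^2_{t,x}H^{-1}_\xi$. Mollification in $x$ commutes with $\pa_t+\xi\cdot\na_x$, so the energy identity holds for $\chi_nv$ between any two times. Letting $n\to\infty$ gives it for $v$, and shows that $\|v(t)\|$ is continuous. Maxwell's equations give $(E,B)\in C_tH^{N_1}$. Hence $Z(t)$ is continuous. The identities of Section \ref{sec3} hold for almost every $k$, because $U$ and $\pa_tU$ are square integrable.

\begin{lemma}\label{lem.loc}
There is $\de_0>0$ with the following property. Suppose that data at time $t_0\ge0$ satisfy the last line of \eqref{sys}, $F_\pm\ge0$, and
\[
\CE_{N_1}+W_{N_0,\ell_0}+(1+t_0)^{5/2}\Phi^2\le\de_0^2,\qquad 1+t_0+W_{N_1,\ell_1}\le R.
\]
Then there is a solution with $F_\pm\ge0$ on $[t_0,t_0+T_R]$, where $T_R>0$ depends only on $R$. Any classical solution with the same data and bounded $\CE_{N_0,\ell_0,\la_0}$ agrees with it for a short time after $t_0$.
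\end{lemma}

\begin{proof}
We use a positivity-preserving iteration as in \cite{Guo-L}.

\smallskip
\noindent{\bf Step 1.} Choose data $U^n(t_0)$, $n\ge1$, with $f^n(t_0)\in C_c^\infty$, $F^n_\pm(t_0)\ge0$ and fields in $H^\infty$. We take them within $2^{-n}$ of $U(t_0)$ in the norms $\CE_{N_i,\ell_i,\la_0}^{1/2}$, and so close that the two displayed hypotheses hold with $2\de_0^2$ and $2R$. To do so, mollify the fields and take $F^n_\pm(t_0)=(1-\psi)\mu+\psi\,(\varphi*F_\pm(t_0))$, with a cutoff $0\le\psi\le1$ and a mollifier $\varphi\ge0$ in $(x,\xi)$.

Start from $U^0=0$. Let $(E^{n+1},B^{n+1})$ solve the two evolution equations of Maxwell with the current of $f^n$. With $G=F^n_++F^n_-$, let
\begin{equation}\label{itF}
\{\pa_t+\xi\cdot\na_x\pm\chi_n(E^n+\xi\times B^n)\cdot\na_\xi\}F_\pm^{n+1}=Q(F^{n+1}_\pm,G).
\end{equation}
If $V^n$ denotes $V$ with the fields $(E^n,B^n)$, this is
\begin{equation}\label{itf}
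(\pa_t+\xi\cdot\na_x+\La)f^{n+1}=Kf^n+\chi_nE^n\cdot\zeta+\Ga(f^{n+1},f^n)+\chi_nV^nf^{n+1}.
\end{equation}

We use the following result, which goes back to Oleinik and is contained in \cite[Theorem 2.1]{GGK}. Consider $\pa_tu=a^{ij}\pa_{ij}u+b^i\pa_iu+cu+s$ in $\R^d$ on a compact time interval. Suppose that $a\ge0$, and that $a,b,c$ and all their spatial derivatives are bounded. Then data in $H^\infty(\R^d)$ and $s\in L^2_tH^\infty(\R^d)$ give a unique solution in $C_tH^\infty(\R^d)$.

Suppose inductively that $F^n_\pm\ge0$, $\mu^{-1/4}f^n\in C_tH^\infty(\R^6)$ and $(E^n,B^n)\in C_tH^\infty$. We have $Q(F,G)=a^{ij}\pa_{ij}F-(\pa_{ij}a^{ij})F$, with $\xi$-derivatives and $a=\phi*G\ge0$. The functions $a$, $a\xi=\phi*(\xi G)$ and $\xi\cdot a\xi=\phi^{ij}*(\xi_i\xi_jG)$ are bounded with all derivatives. So the result applies to $u=\mu^{-1/4}f^{n+1}_\pm(t,x+t\xi,\xi)$, whose source comes from $\mu^{-1/4}(Kf^n+\chi_nE^n\cdot\zeta)\in C_tH^\infty(\R^6)$. In the same variables \eqref{itF} has bounded coefficients and a bounded solution, and the weak maximum principle gives $F^{n+1}_\pm\ge0$. Thus all iterates are defined and smooth.

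\smallskip
\noindent{\bf Step 2.} We claim that on $[t_0,t_0+T]$, with $T\le1$ small depending on $R$, every iterate satisfies
\begin{equation}\label{ind}
\sup_t\{\CE_{N_1}+W_{N_0,\ell_0}+(1+t)^{5/2}\Phi^2\}+\int D_{N_1}(1)\,dt\le C_1\de_0^2.
\end{equation}
Assume this for $U^n$, with $C_1\de_0^2$ small. Apply Lemma \ref{lem.en} for $\La$ to \eqref{itf}, taking $E=0$ there and the whole right side as $S$. Then $G_N\lesssim W_N(1)$. By \eqref{K} and \eqref{wsize}, the derivatives of $Kf^n+\chi_nE^n\cdot\zeta$ have bounded dual norms. The derivatives of $\chi_n$ are bounded uniformly in $n$, so the proof of \eqref{nV} applies to $\chi_nV^n$. The argument for \eqref{tr1} therefore gives, for $f^{n+1}$, first
\[
W_{N_0,\ell_0}\le C(\de_0^2+T),\qquad\text{and then}\qquad W_{N_1,\ell_1}\le CR.
\]
It bounds the integrals in \eqref{class} by $CR$ as well. Next take $w=1$ and $N=N_1$. The right side of \eqref{nV} is now at most $CR+CD_{N_1}(1)^{1/2}$, so
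\[
\sup_tW_{N_1}(1)+\int D_{N_1}(1)\,dt\le C(\de_0^2+TR).
\]
Finally, the $H^{N_1}$ norm of the new field grows by at most $CT$. Its time derivative is bounded in $H^{N_1-1}$, so $\Phi$ grows by at most $CT$ too. These constants $C$ do not depend on $C_1$. Choosing $C_1$ large, then $\de_0$ small, and then $T$ small proves \eqref{ind} for $U^{n+1}$.

\smallskip
\noindent{\bf Step 3.} For $n\ge1$, the difference $h^n=f^{n+1}-f^n$ satisfies
\begin{gather*}
(\pa_t+\xi\cdot\na_x+\La)h^n=Kh^{n-1}+\Ga(h^n,f^n)+\Ga(f^n,h^{n-1})+\chi_nV^nh^n+r^n,\\
r^n=\chi_n(E^n\cdot\zeta+V^nf^n)-\chi_{n-1}(E^{n-1}\cdot\zeta+V^{n-1}f^n).
\end{gather*}
Since $|\chi_n-\chi_{n-1}|\lesssim2^{-n}\jxi$, \eqref{ind} and \eqref{wts} give
\[
\|r^n\|_{*,\om_0}\lesssim\|(E^n-E^{n-1},B^n-B^{n-1})\|+2^{-n}.
\]
Pair the equation with $\om_0^2h^n$, and use \eqref{gar} and \eqref{K}. The term $\chi_nV^nh^n$ is absorbed by the time derivative of $\om_0$, as before. By \eqref{G}, $|\Ga(f,g)|_{*,\om_0}\lesssim|f|_{\FD,\om_0}|g|_{\FD,\om_0}$, and by \eqref{ind}, $\sup_x|f^n|_{\FD,\om_0}^2\lesssim C_1\de_0^2$. Adding the energy estimate for the fields, we find that
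\[
\Delta_n=\sup_t\{\|\om_0h^n\|^2+\|(E^{n+1}-E^n,B^{n+1}-B^n)\|^2\}+\int\|h^n\|_{\FD,\om_0}^2dt
\]
obeys $\Delta_n\le C(C_1\de_0^2+T)\Delta_{n-1}+C4^{-n}$. So $U^n$ converges in $C_tL^2$ when $\de_0$ and $T$ are small. By Step 2 and interpolation, the limit solves the evolution equations and satisfies \eqref{class} and $F_\pm\ge0$. Conservation of charge propagates the last line of \eqref{sys}.

For uniqueness, consider two solutions with these data and bounded $\CE_{N_0,\ell_0,\la_0}$. By the equations and interpolation, $\sup_x|f|_{\FD,\om_0}$ and $\|(E,B)\|_{L^\infty}$ are continuous in time for both. They therefore keep the smallness just used for a short time. On that interval the same estimate for the difference gives $\Delta\le\frac12\Delta$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\de$ so small that Lemmas \ref{lem.tr}--\ref{lem.Z} apply, and that Lemma \ref{lem.Z} gives $Z_*\lesssim Y_0^2$ whenever $Z_*\le2\de^2$. Let $Y_0$ be small compared with $\de$ and $\de_0$. Let $T^*$ be the supremum of those $T$ for which a solution with $F_\pm\ge0$ and $Z(T)\le\de^2$ exists on $[0,T]$. Since $Z(0)\lesssim Y_0^2$, Lemma \ref{lem.loc} and the continuity of $Z$ give $T^*>0$.

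On each such interval $Z\le CY_0^2\le\de^2/2$, and Lemma \ref{lem.w} together with \eqref{Z} gives \eqref{main}. So Lemma \ref{lem.loc} applies at every time of the interval. Applied at the last time of agreement of two solutions, it proves the uniqueness assertion. In particular these solutions define one solution on $[0,T^*)$.

If $T^*$ were finite, then by \eqref{main} one value of $R$ would serve for all $t_0<T^*$. The solution would extend beyond $T^*$, with $Z\le\de^2$ for a further short time by continuity. This contradicts the definition of $T^*$. Hence $T^*=\infty$.
\end{proof}

\end{document}
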